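\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FOML}{\ensuremath{\mathsf{FOML}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\EXPSPACE}{\ensuremath{\mathsf{EXPSPACE}}}
\newcommand{\NEE}{\ensuremath{\mathsf{2NEXPTIME}}}

\title{Bundled fragments of first-order modal logic:\\ one lemma for both semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bundled fragment of first-order modal logic, a modality follows each quantifier. Padmanabha, Ramanujam and Wang showed that over constant domains the bundle $\forall\Box$ is undecidable and the bundle $\exists\Box$ is \PSPACE-complete, that over increasing domains the two together are decidable, and that $\exists\Box$ has the same validities under both semantics. We give a short, self-contained proof of this classification. All its positive parts follow from one lemma, which adds a root with a prescribed domain to a family of models. Finite domains give decidability, and a fixed infinite domain gives the passage to constant domains. The original paper also claims a \PSPACE{} bound for the two bundles together. An appendix shows that this claim is false: the problem is \NEE-complete.

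\medskip\noindent\textit{Keywords:} bundled modalities, satisfiability, constant and increasing domains.
\end{abstract}

\section{Introduction}

The title of a paper by Vardi \cite{Vardi} asks:
\begin{quote}
\textit{Why is modal logic so robustly decidable?}
\end{quote}
Part of the answer is that a model can be assembled from independent models of simpler formulas by placing a new root below them. In first-order modal logic (\FOML) the pieces must share their objects, and already the monadic fragment is undecidable \cite{Kripke}.

Wang \cite{Wang} found that decidability returns if quantifiers occur only in the \emph{bundle} $\exists x\Box$. His tableau shows that this fragment is \PSPACE-complete over increasing domain models. Padmanabha, Ramanujam and Wang \cite{PRW} added the bundle $\forall x\Box$ and considered constant domains as well. Table~\ref{tab} gives their classification, which is the theorem proved here.

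\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Bundles & Domain & Satisfiability & Proof\\
\hline
$\forall\Box$, unary predicates & constant & undecidable & Theorem~\ref{undec}\\
$\exists\Box$ and $\forall\Box$ & increasing & decidable & Theorem~\ref{inc}\\
$\exists\Box$ & constant & same as increasing & Theorem~\ref{const}\\
$\exists\Box$ & either & \PSPACE-complete & Corollary~\ref{pspace}\\
\hline
\end{tabular}
\caption{The classification. In the last three rows predicates are unrestricted.}
\label{tab}
\end{table}

The positive results in \cite{PRW} take three arguments. One tableau calculus is proved sound and complete for increasing domains. A second is proved sound and complete for constant domains; it reserves a stock of witnesses in advance and records which have been used. A third argument prunes and renames tableaux of the first kind to obtain tableaux of the second. Later work \cite{Liu,LPRW,JP} extends the tableau method to further bundles over increasing domains, and \cite{Liu,LPRW} refer back to \cite{PRW} for $\exists\Box$ over constant domains.

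We replace the three arguments by Lemma~\ref{step}. Like the branching rules of \cite{Wang,PRW}, it combines Bernays--Sch\"onfinkel instantiation with Ladner's recursion for the modal logic $\mathsf K$ \cite{BGG,Ladner}. The simplification comes from leaving the domain of the new root as a parameter, which for $\exists\Box$ may be \emph{infinite}. We can then use the same domain at every step, and the second calculus, the stock of witnesses and the pruning all become unnecessary. We also need no normal forms and no invariant about variables along a branch. For undecidability we keep the coding of \cite{Kripke,PRW}, but do without prenex forms and tree models, and one induction serves both directions.

One assertion of \cite{PRW} has to be corrected, namely that the problem in the second row lies in \PSPACE. Liu et al.\ \cite{LPRW} have since proved it $\mathsf{NEXPTIME}$-hard. Appendix~A shows that it is \NEE-complete, so the assertion fails unconditionally and our procedure is optimal. Nothing in Table~\ref{tab} depends on the appendix.

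Section 2 fixes the language. Section 3 proves undecidability, Section 4 proves the positive results, and Section 5 explains where the two bundles differ.

\section{The bundled fragment}

\begin{definition}
Formulas are given by
\[
\phi::=P\overline x\mid\neg\phi\mid(\phi\land\phi)\mid\exists x\Box\phi\mid\exists x\Diamond\phi ,
\]
with predicates of any arity and without equality, constants or function symbols. Formulas of the last two kinds are \emph{bundles}. We write $\forall x\Box\phi$ for $\neg\exists x\Diamond\neg\phi$. An \emph{$\exists\Box$-formula} has only bundles $\exists x\Box$, and a \emph{$\forall\Box$-formula} has only bundles $\exists x\Diamond$. The \emph{depth} of a formula is the nesting depth of its bundles.
\end{definition}

\begin{definition}
An (increasing domain) \emph{model} $M=(W,D,\delta,R,\rho)$ has a set $W$ of worlds, a relation $R\subseteq W\times W$, and nonempty local domains $\delta(w)\subseteq D$ with $\delta(w)\subseteq\delta(v)$ whenever $wRv$. At each world, $\rho$ interprets each predicate by a relation on $D$. The model has \emph{constant domain} if $\delta(w)=D$ for all $w$, and is \emph{finite} if $W$ and $D$ are.
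\end{definition}

Let $\sigma$ assign elements of $\delta(w)$ to all variables. Atoms are evaluated at $w$ by $\rho$, Boolean connectives as usual, and
\[
\begin{array}{|lcl|}
\hline
M,w,\sigma\vDash\exists x\Box\phi&\Leftrightarrow&\text{for some }d\in\delta(w),\ M,v,\sigma[x\mapsto d]\vDash\phi\\
&&\text{for every successor $v$ of $w$}\\
M,w,\sigma\vDash\exists x\Diamond\phi&\Leftrightarrow&\text{for some }d\in\delta(w),\ M,v,\sigma[x\mapsto d]\vDash\phi\\
&&\text{for some successor $v$ of $w$}\\
\hline
\end{array}
\]
Only the values of the free variables matter. A formula is \emph{satisfiable} if it holds at some such $M,w,\sigma$. Either bundle expresses the plain $\Box$ and $\Diamond$ by vacuous quantification. The connectives $\top,\lor,\to$ are the usual abbreviations.

\section{Undecidability}

Satisfiability of first-order sentences with one binary predicate $E$ and no equality is undecidable \cite{BGG}. Write such sentences with $\neg,\land,\exists$. Following Kripke \cite{Kripke}, take unary predicates $p,q$ and put $e(x,y)=\Diamond(px\land qy)$. Let the translation $t$ commute with $\neg$ and $\land$, with
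\[
t(Exy)=e(x,y),\qquad t(\exists x\,\beta)=\exists x\Diamond\, t(\beta).
\]
As in \cite{PRW}, the meaning of $e$ must be held fixed while the quantifiers move from world to world. Put
\[
U_0\phi=\phi,\qquad U_{k+1}\phi=\phi\land\Diamond\top\land\Box U_k\phi .
\]
In a model with constant domain $D$, say that a world \emph{$k$-codes} $I\subseteq D^2$ if it satisfies $U_k\,e(a,b)$ for all $(a,b)\in I$ and $U_k\neg e(a,b)$ for all other pairs.

\begin{lemma}\label{code}
If $w$ $k$-codes $I$ and $\beta$ has quantifier rank at most $k$, then $M,w,\sigma\vDash t(\beta)$ iff $(D,I),\sigma\vDash\beta$.
\end{lemma}

\begin{proof}
Use induction on $\beta$. The atomic case holds because $U_k\phi$ implies $\phi$, and the Boolean cases are immediate. If $\beta=\exists x\,\gamma$ then $k\ge1$, so $w$ has successors and each of them $(k-1)$-codes $I$. Hence, under any $\sigma[x\mapsto d]$, the formula $t(\gamma)$ holds at some successor iff $\gamma$ holds in $(D,I)$.
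\end{proof}

\begin{theorem}\label{undec}
Over constant domain models, satisfiability of $\forall\Box$-formulas with two unary predicates is undecidable.
\end{theorem}

\begin{proof}
We show that a sentence $\alpha$ of quantifier rank $n$ has a model iff
\[
\Diamond\Diamond t(\alpha)\ \land\ \forall x\Box\forall y\Box\big(U_n\,e(x,y)\lor U_n\neg e(x,y)\big)
\]
has a constant domain model.

Suppose $(D,I)\vDash\alpha$. Take $D$ both as the domain and as the set of worlds, with the universal accessibility relation. At the world $a$, interpret $p$ by $\{a\}$ and $q$ by $\{b\mid(a,b)\in I\}$. Then $e$ defines $I$ at every world, so every world $n$-codes $I$. This gives the second conjunct, and Lemma~\ref{code} gives the first.

Conversely, the first conjunct provides a world $u$, two steps away, that satisfies $t(\alpha)$. Let $I$ be the relation defined by $e$ at $u$. As the domain is constant, the second conjunct shows that $u$ $n$-codes $I$. By Lemma~\ref{code}, $(D,I)\vDash\alpha$.
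\end{proof}

\section{Decidability}

Set aside an infinite set $C=\{c_1,c_2,\dots\}$ of variables, called \emph{names}, that are never quantified. After renaming, the free variables of the formula $\theta$ under consideration are names. For a bundle with variable $x$ and body $\phi$, we write $\phi(a)$ for the result of substituting the name $a$ for the free occurrences of $x$. A pointed model $(M,r)$ \emph{realizes} $\theta$ if the names in $\theta$ are elements of $\delta(r)$ and $\theta$ holds at $r$ when each of them denotes itself.

The formula $\theta$ is a Boolean combination of its \emph{components}, the atoms and bundles that occur outside the scope of any bundle. A \emph{type} of $\theta$ is an assignment of truth values to the components that makes $\theta$ true. Give each bundle component $\chi$ its own name $c_\chi$, using the first names absent from $\theta$. Let $N(\theta)$ consist of the names in $\theta$, the names $c_\chi$, and $c_1$ (to make it nonempty).

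Call $X$ \emph{admissible} for $\theta$ if $N(\theta)\subseteq X\subseteq C$, and $X$ is finite or $\theta$ is an $\exists\Box$-formula.

\begin{definition}
Over an admissible set $X$, a type $\tau$ makes the following \emph{demands}.
\[
\begin{array}{|c|c|c|}
\hline
\text{component }\chi&\text{if true under }\tau&\text{if false under }\tau\\
\hline
\exists x\Box\phi&\Box\phi(c_\chi)&\Diamond\neg\phi(a)\ \text{ for each }a\in X\\
\exists x\Diamond\phi&\Diamond\phi(c_\chi)&\Box\neg\phi(a)\ \text{ for each }a\in X\\
\hline
\end{array}
\]
By admissibility there are finitely many box demands, say $\Box\beta_1,\dots,\Box\beta_k$. The \emph{$X$-children} of $\tau$ are the formulas $\alpha\land\beta_1\land\dots\land\beta_k$, one for each demand $\Diamond\alpha$.
\end{definition}

Children have smaller depth than $\theta$, and at depth $0$ there are none. If $\theta$ is an $\exists\Box$-formula, so are the children.

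\begin{lemma}\label{step}
Let $X$ be admissible for $\theta$.
\begin{enumerate}
\item[(a)] If $\theta$ is satisfiable, it has a type whose $X$-children are all satisfiable.
\item[(b)] Suppose each $X$-child $\gamma$ of a type $\tau$ is realized by some $(M_\gamma,r_\gamma)$ with $X\subseteq\delta(r_\gamma)$. Then $\theta$ is realized by adding to these models a new root with local domain $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M,w,\sigma\vDash\theta$, and let $\tau$ record the truth values of the components there. The names $c_\chi$ are distinct and absent from $\theta$, so we may reset $\sigma(c_\chi)$ to a witness for $\chi$ in $\delta(w)$ whenever $\chi$ is true. The demands of the true components now hold at $w,\sigma$. So do those of the false components, since $\sigma(a)\in\delta(w)$ for every name $a$. Hence each child holds at some successor of $w$.

(b) Take the union of the $M_\gamma$, making their sets of worlds disjoint but leaving their objects unchanged. Add a world $r$ with $\delta(r)=X$ whose successors are the $r_\gamma$. Domains increase, and truth at the old worlds is unaffected. Let $P$ hold of $\overline a$ at $r$ iff $P\overline a$ is a component that is true under $\tau$.

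Let the names in $X$ denote themselves. Every $\beta_j$ holds at every $r_\gamma$, and for each demand $\Diamond\alpha$ the formula $\alpha$ holds at some $r_\gamma$. So all demands hold at $r$. A bundle $\chi$ that is true under $\tau$ therefore has the witness $c_\chi\in X$, and one that is false under $\tau$ has no witness in $X=\delta(r)$. Thus all components take at $r$ the values given by $\tau$, and $\theta$ holds.
\end{proof}

\subsection{Increasing domain models}

We first apply the lemma with $X$ finite.

\begin{theorem}\label{inc}
Let $\theta$ be any formula.
\begin{enumerate}
\item[(i)] If $\theta$ is satisfiable and $F\subseteq C$ is finite, then $\theta$ is realized by a finite $(M,r)$ with $F\subseteq\delta(r)$.
\item[(ii)] $\theta$ is satisfiable iff it has a type whose $N(\theta)$-children are all satisfiable.
\end{enumerate}
Consequently satisfiability over increasing domain models is decidable.
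\end{theorem}

\begin{proof}
(i) Use induction on depth, and put $X=F\cup N(\theta)$. Lemma~\ref{step}(a) gives a type whose finitely many $X$-children are satisfiable. By induction they are realized in finite models whose root domains include $X$. Apply Lemma~\ref{step}(b).

(ii) One direction is Lemma~\ref{step}(a). For the other, apply (i) to the children with $F=N(\theta)$, and then Lemma~\ref{step}(b).

Finally, (ii) effectively reduces the question for $\theta$ to finitely many questions of smaller depth.
\end{proof}

\subsection{Constant domain models}

We now apply the lemma with $X=C$.

\begin{theorem}\label{const}
Every $\exists\Box$-formula that is satisfiable in an increasing domain model is realized in a model with constant domain $C$.
\end{theorem}

\begin{proof}
Use induction on depth. The set $C$ is admissible, so Lemma~\ref{step}(a) gives a type whose $C$-children are satisfiable. By induction they are realized in models with constant domain $C$. Lemma~\ref{step}(b) adds a root with the same domain.
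\end{proof}

\begin{corollary}\label{pspace}
Satisfiability of $\exists\Box$-formulas is \PSPACE-complete under either semantics.
\end{corollary}

\begin{proof}
By Theorem~\ref{const} the two problems coincide. Run the recursion of Theorem~\ref{inc}(ii) depth first, on an input with $n$ symbols whose names are among $c_1,\dots,c_n$. A child of an $\exists\Box$-formula $\theta$ contains at most one copy of the body of each bundle component, so it is no longer than $\theta$. The names and bundles in $\theta$ number at most $n$ together, so the names $c_\chi$ also stay among $c_1,\dots,c_n$. Each of the at most $n$ levels of recursion thus stores a formula of length at most $n$, its current type, and a counter for the at most $n^2$ children. This takes polynomial space.

For hardness, satisfiability in $\mathsf K$ is \PSPACE-hard \cite{Ladner}, and it embeds by reading the $i$-th propositional letter as $P_ic_1$.
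\end{proof}

This completes the proof of Table~\ref{tab}.

\section{Between the two semantics}

Applying Theorem~\ref{const} to negations shows that the same $\exists\Box$-formulas are valid over constant and over increasing domains. The table of demands shows why $\forall\Box$ behaves differently. Over $X=C$, a false $\exists x\Box\phi$ makes infinitely many diamond demands. These go to separate children, each of which mentions finitely many names and so leaves fresh names for later witnesses. A false $\exists x\Diamond\phi$ would make infinitely many box demands. These would all go to the same child and could use up every name.

Theorem~\ref{const} does fail for $\forall\Box$. The sentence
\[
\forall x\Box\Box Px\land\Diamond\exists y\Diamond\neg Py
\]
has no constant domain model. It holds at the first world of a three-world chain with local domains $\{a\},\{a,b\},\{a,b\}$, where $P$ holds of $a$ alone.

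\section{Discussion}

The constant domain procedure in \cite{PRW} builds a finite domain and must therefore anticipate all future witnesses. Here the models built in Theorem~\ref{const} are infinite, which does no harm because the algorithm never constructs them. Their only role is to show that the increasing domain algorithm already gives the right answer.

Lemma~\ref{step}(b) relies on the absence of equality, which lets distinct names denote distinct objects, and on the absence of frame conditions, which lets us add a root freely. Some restriction of the second kind is necessary, since $\exists\Box$ is undecidable over $\mathsf{S5}$ models \cite{Wang}.

\appendix
\section*{Appendix A: Complexity with both bundles}
\setcounter{section}{1}\setcounter{theorem}{0}

Instantiating a $\forall\Box$ formula copies the existential formulas inside it, and each copy may need its own witness. The space estimate in \cite{PRW} does not allow for this. The domain can in fact be squared every three steps.

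\begin{theorem}
With both bundles, satisfiability over increasing domain models is \NEE-complete. Since $\PSPACE\subsetneq\EXPSPACE\subseteq\NEE$, it is not in \PSPACE.
\end{theorem}

It also follows that the \EXPSPACE{} upper bound stated in \cite{LPRW} can hold only if $\EXPSPACE=\NEE$.

\begin{proof}
\textbf{Upper bound.} Run the recursion of Theorem~\ref{inc}(ii) on an input of length $n\ge2$, guessing the types. Every component met is a subformula of the input with names substituted for its free variables. So a formula $\theta$ met with at most $s\ge2$ names has at most $ns^n$ components, and
\[
|N(\theta)|\le s+1+ns^n\le s^{2n}.
\]
Its children use only names in $N(\theta)$. There are at most $n$ levels, so $|N(\theta)|\le B:=n^{(2n)^n}$ throughout. Each type therefore makes at most $nB^{n+1}$ demands, each of $O(n)$ symbols, and the whole recursion takes time $2^{2^{O(n\log n)}}$.

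\medskip\noindent
\textbf{Lower bound.} Put $N_i=2^{2^i}$, so that $N_{i+1}=N_i^2$, and write $[N]=\{0,\dots,N-1\}$. We reduce from the following problem, which is \NEE-hard by the simulation of nondeterministic machines by torus tilings \cite[Theorem 6.1.2]{BGG}. The input is a finite set $T$, relations $H,V\subseteq T^2$, a number $n$ in unary, and a word $t_0\dots t_\ell$ over $T$ with $\ell<N_n$. The question is whether some $f:[N_n]^2\to T$ has $f(j,0)=t_j$ for $j\le\ell$ and
\[
(f(j,k),f(j+1,k))\in H,\qquad(f(j,k),f(j,k+1))\in V
\]
for all $j,k$, with addition modulo $N_n$.

We obtain a sequence of length $N_n$ by repeated pairing, a device used for existential rules in \cite{CGP}. Read $F_i,L_i,S_i$ as first, last and successor at stage $i$, read $P_ixyz$ as ``$z$ is the pair $(x,y)$'', and read $Q_txy$ as ``$(x,y)$ has tile $t$''. Let $\omega$ be the conjunction of the following formulas, where $i<n$:
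\begin{align}
&P_ixyz\land F_ix\land F_iy\to F_{i+1}z,\qquad P_ixyz\land L_ix\land L_iy\to L_{i+1}z,\\
&P_ixyz\land P_ixy'z'\land S_iyy'\to S_{i+1}zz',\\
&P_ixyz\land P_ix'y'z'\land S_ixx'\land L_iy\land F_iy'\to S_{i+1}zz',\\
&L_nx\land F_ny\to S_nxy,\\
&\textstyle\bigvee_{t\in T}Q_txy,\qquad F_ny\land F_nx_0\land\bigwedge_{j<\ell}S_nx_jx_{j+1}\to\bigwedge_{j\le\ell}Q_{t_j}x_jy,\\
&\neg(S_nxx'\land Q_txy\land Q_{t'}x'y)\quad\text{for }(t,t')\notin H,\\
&\neg(S_nyy'\land Q_txy\land Q_{t'}xy')\quad\text{for }(t,t')\notin V.
\end{align}
Let $u_1,\dots,u_h$ list the variables of $\omega$, and put $m=3n+2+h$. Let $\theta$ be the conjunction of
\begin{align*}
&\Diamond^m\top,\\
&\exists x\Box\,\exists y\Box\,\Box^{m-2}(F_0x\land S_0xy\land L_0y),\\
&\Box^{3i+2}\,\forall x\Box\,\forall y\Box\,\exists z\Box\,\Box^{m-3i-5}P_ixyz\qquad(i<n),\\
&\Box^{3n+2}\,\forall u_1\Box\cdots\forall u_h\Box\,\omega .
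\end{align*}
This sentence is computable in polynomial time, and each displayed predicate is evaluated exactly $m$ steps from the root.

Suppose a tiling $f$ exists. Take a chain $w_0R\cdots Rw_m$ with $\delta(w_0)=[N_0]$ and, for $j\ge1$, $\delta(w_j)=[N_i]$ where $i=\min(n,\lfloor(j-1)/3\rfloor)$. At $w_m$ put
\[
F_i=\{0\},\quad L_i=\{N_i-1\},\quad P_i=\{(a,b,aN_i+b)\mid a,b<N_i\},\quad Q_t=f^{-1}(t).
\]
Let $S_i$ be the successor relation on $[N_i]$ for $i<n$, and let $S_n$ be successor modulo $N_n$. Then $\omega$ holds at $w_m$ under all assignments. In the conjunct for $P_i$, the variables $x,y$ range over $[N_i]$ and $z$ over $[N_{i+1}]$. The second conjunct has witnesses $0,1$. So $\theta$ holds at $w_0$.

Conversely, suppose $\theta$ holds at $w_0$. Fix a path $w_0R\cdots Rw_m$ and read all predicates at $w_m$. By the last conjunct, $\omega$ holds for all values in $\delta(w_{3n+2})$. We claim that for each $i\le n$ there is a sequence $a_0,\dots,a_{N_i-1}$ in $\delta(w_{3i+1})$ whose first term is in $F_i$, whose last term is in $L_i$, and whose consecutive terms are related by $S_i$. The terms need not be distinct.

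The second conjunct gives the case $i=0$. Given the sequence for $i<n$, the conjunct for $P_i$ provides elements $b_{jN_i+k}\in\delta(w_{3i+4})$ with $P_ia_ja_kb_{jN_i+k}$ for all $j,k<N_i$. By (1)--(3), they form a sequence for $i+1$. This proves the claim.

Take the sequence for $i=n$. By (4), it is an $S_n$-cycle. By (5), we can choose tiles $f(j,k)$ with $Q_{f(j,k)}a_ja_k$ and with $f(j,0)=t_j$ for $j\le\ell$. By (6) and (7), $f$ is a tiling.
\end{proof}

\end{document}
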